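\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\zf}{\mathfrak{z}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{oss}[deff]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\begin{document}
\title{Spectral Multipliers on Graded Groups of Arbitrary Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

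\begin{small}
\section*{Abstract}
Let $\Lc$ be a positive Rockland operator on a graded group $G$ of any step, and let $\mathbf T$ be a homogeneous basis of a central subspace of its Lie algebra. Assume that $G$ has `transverse dilations', which fix $\mathbf T$ and move the generic coadjoint orbits. This condition does not involve $\Lc$. It holds on every $2$-step group which is not $MW^+$, on the Engel, Cartan and model filiform groups, and on the groups of unipotent upper triangular matrices of size at least $4$. We prove that: i) if $m(\Lc,-i\mathbf T)$ has an integrable kernel, then $m$ has a continuous representative; ii) if $\mathbf T$ is one vector, $\Lc$ is a sub-Laplacian and the kernel is a Schwartz function, then $m$ agrees with a Schwartz function away from certain threshold curves, and on the whole spectrum for the Engel group. We also show that i) fails for some $\Lc$ whenever $G$ is non-abelian and has square-integrable representations modulo a centre of dimension at least $2$.
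\end{small}

\section{Introduction}

Let $\Lc_A=(\Lc_1,\dots,\Lc_n)$ be a Rockland family on a graded group $G$, with joint spectrum $\Sigma\subseteq\R^n$. For each bounded Borel function $m$, the operator $m(\Lc_A)$ is right convolution by a distribution $\Kc(m)$. The map $\Kc$ has much in common with the inverse Fourier transform (cf.~\cite{Hulanicki,Martini}):
\begin{itemize}
\item there is a Radon measure $\beta$, with support $\Sigma$, such that $\|\Kc(m)\|_{L^2(G)}=\|m\|_{L^2(\beta)}$;
\item $\Kc(m)$ is a Schwartz function whenever $m$ is.
\end{itemize}
Calzi~\cite{Calzi1,Calzi2} singled out two properties which go in the opposite direction:
\begin{itemize}
\item[$(RL)$] every $m$ with $\Kc(m)\in L^1(G)$ agrees $\beta$-almost everywhere with an element of $C_0(\R^n)$;
\item[$(S)$] every $m$ with $\Kc(m)\in\Sc(G)$ agrees $\beta$-almost everywhere with an element of $\Sc(\R^n)$.
\end{itemize}
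Both hold for a single homogeneous sub-Laplacian~\cite{MRT}. For several operators, $(S)$ has been proved for large classes of nilpotent Gelfand pairs~\cite{ADR1,ADR2,FRY}. Sufficient conditions for $(RL)$ and $(S)$, as well as counterexamples, are given in~\cite{Calzi1,Calzi2} for sub-Laplacians together with central derivatives. In these results the central derivatives live on a $2$-step group, and the proofs use the explicit spectrum of the harmonic oscillator. No such formulae exist in higher step, where already the Engel group leads to quartic oscillators. The need for a method which does not depend on explicit representation theory was pointed out, in a related setting, in the introduction of~\cite{MRT}.

We give such a method for the families $(\Lc,-i\mathbf T)$, where $\Lc$ is an \emph{arbitrary} positive Rockland operator, $\mathbf T$ is central, and the step is \emph{arbitrary}. Our hypothesis, the existence of transverse dilations (Definition~\ref{def:td}), concerns only $G$ and $\mathbf T$. It holds, for instance, when some diagonalizable derivation with non-zero trace commutes with the dilations and annihilates $\mathbf T$. The main results are as follows.
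\begin{itemize}
\item Transverse dilations imply $(RL)$ for every $\Lc$ (Theorem~\ref{teo:RL}).
\item If $G$ is non-abelian and has square-integrable representations modulo a centre of dimension at least $2$, then $(RL)$ fails for some $\Lc$ (Theorem~\ref{teo:neg}). It follows that a $2$-step group other than $\mathbb H^1$ has $(RL)$ for every $\Lc$ if and only if it is not an $MW^+$ group (Corollary~\ref{cor:two}).
\item For one central vector and a sub-Laplacian, transverse dilations imply $(S)$ away from a family of threshold curves, which can accumulate only at the boundary of $\Sigma$ (Theorem~\ref{teo:S}). The full property $(S)$ holds on the Engel group, and on products of stratified groups of any step (Corollaries~\ref{cor:engel} and~\ref{cor:prod}).
\end{itemize}
We do not decide $(RL)$ for groups which have neither transverse dilations nor square-integrable representations; Remark~\ref{oss:ex} shows that it may fail there. Our positive results do not contain those of~\cite{Calzi2} on $MW^+$ groups.

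The main difficulty is that the representations degenerate as the central character approaches a singular value. Spectral gaps then close, and eigenvalues cannot be followed uniformly. We observe that, along a transverse dilation, all the eigenvalues \emph{close to the lowest one} move with nearly the same velocity. This gives a Mourre estimate which needs no gap, and $m$ can then be written as a quotient of two spectral densities. Positive commutators for fibred operators and for spectral averaging appear in~\cite{GN,CHM}, and the lowest eigenvalue is used to recover a multiplier on the plane motion group in~\cite{MRT}.

Section~\ref{sec:2} contains the preliminaries, including the averaging lemma. Transverse dilations are introduced in Section~\ref{sec:3}. Properties $(RL)$ and $(S)$ are treated in Sections~\ref{sec:4} and~\ref{sec:5}, and examples in Sections~\ref{sec:6} and~\ref{sec:7}.

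\section{Preliminaries}\label{sec:2}

\subsection{General Definitions and Notation}

A graded group is a simply connected nilpotent Lie group $G$ whose Lie algebra $\gf$ carries automorphic dilations $X\mapsto r\cdot X$ with positive integer weights. We identify $G$ with $\gf$ through the exponential map, and set $(r\cdot\ell)(X)=\ell(r\cdot X)$ for $\ell\in\gf^*$. A positive Rockland operator is a positive, homogeneous, left-invariant differential operator $\Lc$, of degree $d>0$, such that $\dd\pi(\Lc)$ is injective on smooth vectors for every non-trivial irreducible unitary representation $\pi$. Sub-Laplacians are understood to be homogeneous, on stratified groups.

We fix a dilation-invariant central subspace $\zf$ of $\gf$, with homogeneous basis $\mathbf T$, and put $Z=\exp\zf$. From now on $\Lc_A=(\Lc,-i\mathbf T)$. This is a Rockland family in the sense of~\cite{Calzi1}, and we regard $\Sigma$ as a subset of $\R\times\zf^*$. For $\tau\in\zf^*$ we write
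\[
\gf^*_\tau=\{\ell\in\gf^*\colon \ell|_\zf=\tau\}.
\]
Let $\Oc_\ell$ be the coadjoint orbit of $\ell$ and $\pi_\ell$ the associated representation. Let $\Af$ be the norm closure of the operators $R_f\colon\phi\mapsto\phi*f$ on $L^2(G)$, for $f\in L^1(G)$. Since $G$ is amenable, $\Af$ is the group $C^*$-algebra, with $\pi(R_f)=\int f(x)\pi(x^{-1})\,\dd x$. We use the following standard facts.
\begin{itemize}
\item[(F1)] The orbits are closed, and $\ell\mapsto\pi_\ell$ induces a homeomorphism of $\gf^*/G$ onto $\widehat G$~\cite{Brown}. A Plancherel-negligible subset of $\widehat G$ has Lebesgue-negligible preimage in $\gf^*$~\cite[Section 4.3]{CG}.
\item[(F2)] The operator $\dd\pi_\ell(\Lc)$ is essentially self-adjoint, with compact resolvent. For every left-invariant $P$ which is homogeneous of degree $d$, one has $\|\dd\pi_\ell(P)v\|\le C_P\|\dd\pi_\ell(\Lc)v\|$ on smooth vectors~\cite{HN}, \cite[Chapter 4]{FR}.
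\item[(F3)] If $m\in C_0(\R\times\zf^*)$, then $m(\Lc_A)\in\Af$ and $\pi_\ell(m(\Lc_A))=m(\dd\pi_\ell(\Lc),\ell|_\zf)$~\cite[Section 3.2]{Martini}.
\item[(F4)] For $b\in\Af$, the function $\pi\mapsto\|\pi(b)\|$ is lower semicontinuous and attains its supremum on each non-empty closed subset of $\widehat G$. The sets $\{\pi\colon\|\pi(b)\|\ge c\}$, $c>0$, are quasi-compact~\cite[Section 3.3]{Dixmier}.
\end{itemize}
We denote by $E(\ell)$ the lowest eigenvalue of $\dd\pi_\ell(\Lc)$. We set $E(Y)=\inf_Y E$ for $Y\subseteq\gf^*$, with $E(\emptyset)=\infty$, and $e(\tau)=E(\gf^*_\tau)$.

\subsection{Joint Spectra}

Fix a bounded real Borel function $m$ such that $a=m(\Lc_A)$ belongs to $\Af$; we allow $m=0$. Let $X(\ell)\subseteq\R^2$ be the set of joint eigenvalues $(\lambda,z)$ of the commuting operators $\dd\pi_\ell(\Lc)$ and $\pi_\ell(a)$. Put
\[
X(Y)=\bigcup_{\ell\in Y}X(\ell),\qquad X_\tau=X(\gf^*_\tau).
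\]
For $F\in C_c(\R^2)$ we have $F(\Lc,a)\in\Af$ and $\|\pi_\ell(F(\Lc,a))\|=\max_{X(\ell)}|F|$.

Convergence of closed sets is meant in the sense of Kuratowski. Thus $Y_n\to Y$ means that each point of $Y$ is the limit of a sequence $y_n\in Y_n$, and that each limit of points $y_{n_j}\in Y_{n_j}$ lies in $Y$.

\begin{lem}\label{lem:cont}
The following hold:
\begin{enumerate}
\item if $\ell_n\to\ell$, then each point of $X(\ell)$ is a limit of points of $X(\ell_n)$; in particular, $E$ is upper semicontinuous;
\item if $Y_n\to Y$ are closed $G$-invariant sets, then $X(Y)$ is closed, $X(Y_n)\to X(Y)$ and $E(Y_n)\to E(Y)$;
\item for each $R$ there is a ball of $\gf^*$ which meets every orbit where $E\le R$.
\end{enumerate}
\end{lem}

\begin{proof}
For~{\bf1}, apply lower semicontinuity to $F(\Lc,a)$, where $F$ is a bump function at the given point.

For~{\bf2}, suppose that along a subsequence $x_n\in X(\ell_n)$, $\ell_n\in Y_n$ and $x_n\to x$. Choose $F\in C_c(\R^2)$ with $0\le F\le1$ which equals $1$ exactly at $x$, and put $b=F(\Lc,a)$. Then $\|\pi_{\ell_n}(b)\|\to1$. By (F4), for each $\eps\in(0,1)$ the sequence $(\pi_{\ell_n})$ has a cluster point $\pi_\ell$ with $\|\pi_\ell(b)\|\ge1-\eps$. The map $\ell\mapsto\pi_\ell$ is open, so $\ell\in Y$. Hence $\sup_Y\|\pi_\ell(b)\|=1$. The supremum is attained, so $x\in X(Y)$. With~{\bf1}, this proves that $X(Y_n)\to X(Y)$, and constant sequences show that $X(Y)$ is closed. Since $\lambda\ge0$ and $|z|\le\|a\|$ on all these sets, $E(Y_n)\to E(Y)$.

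For~{\bf3}, the images of the open balls centred at $0$ form an increasing open covering of the quasi-compact set $\{\pi\colon\|\pi(e^{-\Lc})\|\ge e^{-R}\}$.
\end{proof}

\subsection{Spectral Averaging at the Edge of the Spectrum}

We need the following special case of~\cite[Theorem 2.2]{JMP}.

\begin{teo}\label{teo:JMP}
Let $\mathbf H$ and $\mathbf A$ be self-adjoint operators. Assume that $e^{it\mathbf A}$ preserves the domain of $\mathbf H$, and that $e^{it\mathbf A}\mathbf He^{-it\mathbf A}-\mathbf H$ is a bounded operator which depends smoothly on $t$ in norm. Let $\mathbf H'$ be its derivative at $0$. If $1_J(\mathbf H)\mathbf H'1_J(\mathbf H)\ge\frac12 1_J(\mathbf H)$ for an open interval $J$, then, for every compact $I\subseteq J$ and every integer $k\ge1$,
\[
\sup_{\mathrm{Re}\,\zeta\in I,\ \mathrm{Im}\,\zeta\ne0}\big\|(1+\mathbf A^2)^{-k/2}(\mathbf H-\zeta)^{-k}(1+\mathbf A^2)^{-k/2}\big\|<\infty .
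\]
\end{teo}

The supremum can be bounded in terms of $I$, $J$, $k$ and bounds for the derivatives of all orders in $t$. Indeed, otherwise the direct sum of a sequence of counterexamples would contradict the theorem.

In the next lemma the top eigenvalue is not required to be simple or separated from the rest of the spectrum.

\begin{lem}\label{lem:av}
Given numbers $M_1,M_2,\dots$, there are $\eta>0$ and constants $C_k$ with the following property. Let $H(u)$, $u\in\R$, be a norm-smooth family of bounded self-adjoint operators such that
\[
\|H^{(j)}(u)\|\le M_j\quad(j\ge1),\qquad \|H''(u)\|\le\eta .
\]
Assume that $h(u)=\max\sigma(H(u))$ is an eigenvalue, and that $|h(u)-u|\le\eta$ for $|u|\le25$. Let $\phi$ be a bounded Borel function which is continuous on $[-1,1]$, and put $A(u)=\phi(H(u))$. Then:
\begin{enumerate}
\item the oscillation of $\phi$ on $[-\frac12,\frac12]$ is at most $5\omega$, where $\omega=\sup_{|u|,|u'|\le3}\|A(u)-A(u')\|$;
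\item if $A$ is norm-smooth, then $\phi$ is smooth on $(-1,1)$, and $|\phi^{(k)}|\le C_k\|A\|_{C^{k+1}[-3,3]}$ there.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf1.} Assume that $\eta\le1/101$. Fix a smooth function $\varsigma$ such that $\varsigma(u)=u$ on $[-3,3]$, $0\le\varsigma'\le1$, and $\varsigma'=0$ outside $[-5,5]$. Define
\[
\widetilde H(u)=H(\varsigma(u))+u-\varsigma(u).
\]
Let $\mathbf H$ be multiplication by $\widetilde H(u)$ on the space of vector-valued $L^2$ functions on $\R$, and let $\mathbf A=-i\partial_u$. The regularity assumptions of Theorem~\ref{teo:JMP} hold, with bounds depending only on the $M_j$. The operator $\mathbf H'$ is multiplication by
\[
\widetilde H'(u)=\varsigma'(u)H'(\varsigma(u))+1-\varsigma'(u).
\]
We check the positivity assumption with $J=(-3,3)$. Only $|u|\le5$ needs consideration. Put $x=\varsigma(u)$, and let $v$ be a unit vector in the range of $1_J(\widetilde H(u))$. Then $\langle H(x)v,v\rangle\ge x-8$, and Taylor's formula gives
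\[
x-20+\eta\ \ge\ \langle H(x-20)v,v\rangle\ \ge\ x-8-20\langle H'(x)v,v\rangle-200\eta .
\]
Hence $\langle H'(x)v,v\rangle\ge\frac12$, and so $\langle\widetilde H'(u)v,v\rangle\ge\frac12$.

By Theorem~\ref{teo:JMP} and Stone's formula, if $w,w'$ are smooth and compactly supported, then the spectral measure $\langle 1_{(\cdot)}(\mathbf H)w',w\rangle$ has a smooth density $\rho_{w',w}$ on $[-2,2]$, and
\begin{equation}\label{eq:dens}
\|\rho_{w',w}\|_{C^k[-2,2]}\le C_k'\,\|w'\|_{W^{k+1,2}}\|w\|_{W^{k+1,2}},
\end{equation}
where $C'_k$ depends only on the $M_j$.

{\bf2.} Take $|u_0|\le1$ and a unit eigenvector $v$ of $H(u_0)$ with eigenvalue $h(u_0)$. Fix $\theta\in C_c^\infty(-3,3)$ with $0\le\theta\le1$ and $\theta=1$ on $[-2,2]$. Put $w(u)=\theta(u)v$; let $\nu$ be the spectral measure of $w$, and $\rho=\rho_{w,w}$. We claim that
\begin{equation}\label{eq:low}
\rho\ge\tfrac12\quad\text{on }[-1,1],
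\end{equation}
if $\eta$ is small enough in terms of the $M_j$.

The operator $u+\eta-H(u)$ is non-negative for $|u|\le25$. Its expectation $q(u)$ in $v$ satisfies $q(u_0)\le2\eta$ and $|q''|\le\eta$. From $q(u_0\pm1)\ge0$ we get $|q'(u_0)|\le\frac52\eta$, so that $q\le20\eta$ on $[-3,3]$. Therefore $\langle|H(u)-u|v,v\rangle\le21\eta$ on $[-3,3]$, where $\widetilde H=H$. It follows that
\[
\Big|\int\psi\,\dd\nu-\int\psi(u)\theta(u)^2\,\dd u\Big|\le126\,\eta\,\mathrm{Lip}(\psi)
\]
for every Lipschitz function $\psi$. Let $\psi$ be the tent function with integral $1$ supported in $[y-\eps,y+\eps]$, where $|y|\le1$ and $\eps\le1$. By~\eqref{eq:dens} we obtain $|\rho(y)-1|\le C\eps+126\eta\eps^{-2}$. Choosing first $\eps$ and then $\eta$ proves~\eqref{eq:low}.

{\bf3.} By continuity, every $y\in[-\frac12,\frac12]$ equals $h(u_0)$ for some $|u_0|\le1$. With $v$ as in~{\bf2}, we have $A(u_0)v=\phi(y)v$. Hence
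\[
\frac12\int_{-1}^1|\phi(x)-\phi(y)|^2\,\dd x\le\int|\phi-\phi(y)|^2\,\dd\nu=\int\theta(u)^2\|(A(u)-A(u_0))v\|^2\,\dd u\le6\omega^2 .
\]
Using this for two values of $y$ gives the first assertion. For the second, put $w'(u)=\theta(u)A(u)v$, so that $w'=\phi(\mathbf H)w$. Then $\phi=\rho_{w',w}/\rho$ on $[-1,1]$, and we apply~\eqref{eq:dens} and~\eqref{eq:low}.
\end{proof}

\section{Transverse Dilations}\label{sec:3}

\begin{deff}\label{def:td}
A pair $(D,p)$ is \emph{transverse at} $\tau\in\zf^*$ if:
\begin{itemize}
\item[(i)] $D$ is a linear endomorphism of $\gf$ which commutes with the dilations, vanishes on $\zf$, and induces a derivation of $\gf/\ker\tau$;
\item[(ii)] $p$ is a non-zero $G$-invariant polynomial on $\gf^*_\tau$, and $p(\ell\circ e^{sD})=e^sp(\ell)$ for $\ell\in\gf^*_\tau$ and $s\in\R$.
\end{itemize}
We say that $G$ has \emph{transverse dilations} (relative to $\zf$) if there is $N$ such that, for a dense set of $\tau$, there is a pair transverse at $\tau$ with $\|D\|\le N$ and $\deg p\le N$.
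\end{deff}

Using a complement of $\zf$, we identify all the affine spaces $\gf_\tau^*$ with one vector space, and we normalize $p$ so that its coefficient vector has norm $1$. The pairs with $\|D\|,\deg p\le N$ then lie in a compact set. If $(D_n,p_n)$ is transverse at $\tau_n$ and $\tau_n\to\tau$, every cluster point $(D,p)$ is transverse at $\tau$. In particular, there is such a pair at \emph{every} $\tau$.

The condition excludes square-integrable representations modulo $Z$, since $\gf^*_\tau$ cannot be a single orbit. The next criterion is usually the easiest way to verify it.

\begin{prop}\label{prop:crit}
Let $D$ be a diagonalizable derivation of $\gf$ which commutes with the dilations and vanishes on $\zf$. If $e^{\R D}$ does not fix every $G$-invariant polynomial on $\gf^*$, then $G$ has transverse dilations. This is the case when $\tr D\ne0$.
\end{prop}

\begin{proof}
The action on invariant polynomials is diagonalizable, so there is an eigenvector $p$ with non-zero weight. After rescaling $D$, the weight is $1$. The restriction of $p$ to $\gf^*_\tau$ is non-zero for a dense set of $\tau$. This proves the first assertion.

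Suppose now that all the invariant polynomials are fixed. They separate the orbits in a non-empty Zariski-open invariant set~\cite[Section 3.1]{CG}. So $e^{sD}$ preserves each of these orbits, and hence its symplectic volume. Lebesgue measure on $\gf^*$ is an integral of these volumes, so it is preserved too, and $\tr D=0$.
\end{proof}

Given $\ell\in\gf_\tau^*$ and $D$ satisfying (i), we write
\[
\ell_s=\ell\circ e^{sD},\qquad \pi_s(\exp X)=\pi_\ell(\exp e^{sD}X).
\]
Since $\pi_\ell$ is trivial on $\exp(\ker\tau)$, the second formula defines a representation. It is a realization of $\pi_{\ell_s}$ on a Hilbert space which does not depend on $s$.

\begin{lem}\label{lem:fam}
Assume that $\|D\|\le N$. The following hold, with bounds independent of $\tau$, $\ell$ and $D$:
\begin{enumerate}
\item for $a\in\Af$, the map $s\mapsto\pi_s(a)$ is uniformly continuous in norm; if $a=R_f$ with $f\in\Sc(G)$, it is smooth, and each derivative is bounded by a continuous seminorm of $f$;
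\item there are real-analytic functions $E_j(s)$ and a real-analytic orthonormal basis $(v_j(s))$, defined on all of $\R$, such that $\dd\pi_s(\Lc)v_j(s)=E_j(s)v_j(s)$;
\item if $(D,p)$ is transverse, $p$ is normalized and $\deg p\le N$, then $E(\ell_s)\le R$ implies $e^s|p(\ell)|\le C_R$.
\end{enumerate}
In particular, if $p(\ell)\ne0$, then each $E_j(s)$ tends to $\infty$ as $s\to+\infty$.
\end{lem}

\begin{proof}
We have $\pi_{s+t}(R_f)=\pi_s(R_{f^t})$, where $f^t=e^{-t\tr D}f\circ e^{-tD}$. As $t\to0$, $f^t\to f$ in $L^1$ uniformly for $\|D\|\le N$. If $f\in\Sc(G)$, then $f^t$ is smooth in $t$, with uniform bounds. This proves~{\bf1}, by density.

Write $\Lc$ as a homogeneous non-commutative polynomial in a homogeneous basis of $\gf$, and apply $e^{sD}$ to each letter. We obtain an operator $\Lc^s$ which is homogeneous of degree $d$, entire in $s$, and satisfies $\dd\pi_s(\Lc)=\dd\pi_0(\Lc^s)$. By (F2), applied to $\pi_0$ and to $\pi_s$, the graph norms of the $\dd\pi_s(\Lc)$ are equivalent. So these operators form a self-adjoint holomorphic family of type (A) near $\R$, with compact resolvent. Then~{\bf2} is~\cite[Theorem VII.3.9]{Kato}.

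Finally,~{\bf3} follows from Lemma~\ref{lem:cont}, since $p=e^sp(\ell)$ on the orbit of $\ell_s$.
\end{proof}

We call the functions $E_j$ the \emph{branches} through $\ell$. In the next statement, $n$ may also be a real parameter tending to $\infty$.

\begin{prop}\label{prop:unif}
Take $\ell^n\in\gf^*_{\tau_n}$ and a bounded family $(D_n)$ such that $D_n$ satisfies (i) at $\tau_n$. Assume that the functions $b_n(s)=\exp(-E(\ell^n_s))$ converge locally uniformly to a function $b$ which has a non-zero derivative at $s_0$. Put $\lambda_0=-\log b(s_0)$. Let $a\in\Af$ be such that
\[
\pi^n_s(a)=\mu_n(\dd\pi_s^n(\Lc))\qquad\text{for all $n$ and $s$},
\]
where the $\mu_n$ are bounded and continuous. Then:
\begin{enumerate}
\item for every $\eps>0$ there is a neighbourhood of $\lambda_0$ on which the oscillation of $\mu_n$ is at most $\eps$ for all large $n$;
\item there are $n_0$, a neighbourhood $I$ of $\lambda_0$ and continuous seminorms $\|\cdot\|_j$ on $\Sc(G)$, all independent of $a$, such that, if $a=R_f$ with $f\in\Sc(G)$ and $n\ge n_0$, then $\mu_n$ is smooth on $I$ and $|\mu_n^{(j)}|\le\|f\|_j$ there.
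\end{enumerate}
\end{prop}

\begin{proof}
The operators $B_n(s)=\pi_s^n(e^{-\Lc})$ are positive and compact, with largest eigenvalue $b_n(s)$. The heat kernel is a Schwartz function, so their derivatives in $s$ are uniformly bounded by Lemma~\ref{lem:fam}. Put $c=b'(s_0)$ and, for $0<\kappa<b(s_0)$,
\[
H_n(u)=\kappa^{-1}\big(B_n(s_0+\kappa u/c)-b(s_0)\big).
\]
The derivatives of $H_n$ have bounds $M_j$ independent of $n$ and $\kappa$, and $\|H_n''\|\le C\kappa$. Let $\eta$ be given by Lemma~\ref{lem:av}. If $\kappa$ is small enough, and then $n$ is large enough, all the hypotheses of that lemma hold. We apply it to
\[
\phi_n(y)=\mu_n\big(-\log(b(s_0)+\kappa y)\big),
\]
extended by $0$ where undefined. Then $A(u)=\pi^n_{s_0+\kappa u/c}(a)$. By Lemma~\ref{lem:fam}, $\omega\to0$ as $\kappa\to0$, uniformly in $n$. This gives~{\bf1}. Keeping $\kappa$ fixed gives~{\bf2}.
\end{proof}

\section{Property $(RL)$}\label{sec:4}

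We prove somewhat more than $(RL)$: the intersection of the group $C^*$-algebra with the von Neumann algebra generated by $\Lc_A$ is $C_0(\Sigma)$. We then show that some hypothesis on $G$ is needed.

\subsection{Groups with Transverse Dilations}

\begin{teo}\label{teo:RL}
Assume that $G$ has transverse dilations, and let $\Lc$ be any positive Rockland operator. Then $e$ is continuous and $\Sigma=\{(\lambda,\tau)\colon\lambda\ge e(\tau)\}$. If $m$ is a bounded Borel function and $m(\Lc_A)\in\Af$, then $m$ agrees $\beta$-almost everywhere with an element of $C_0(\Sigma)$. In particular, $\Lc_A$ satisfies property $(RL)$.
\end{teo}

Since $\Af$ is closed under adjoints, we may assume that $m$ is real. We keep the notation $a$, $X(\ell)$, $X_\tau$ of Section~\ref{sec:2}. We call $\tau$ \emph{good} if there are a pair $(D,p)$ transverse at $\tau$, a function $\mu\colon\R\to\R$ and a dense subset $S$ of $\{\ell\in\gf^*_\tau\colon p(\ell)\ne0\}$ such that, for each $\ell\in S$, the set $X(\ell_s)$ lies in the graph of $\mu$ for almost every $s$. The proof rests on two lemmas.

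\begin{lem}\label{lem:fixed}
If $\tau$ is good, then $X_\tau$ is the graph of a continuous function on $[e(\tau),\infty)$.
\end{lem}

\begin{proof}
{\bf1.} Take $\ell\in S$ and a branch $E_j$ through $\ell$, and put $g_j(s)=\langle\pi_s(a)v_j(s),v_j(s)\rangle$. For almost every $s$ we have $g_j(s)=\mu(E_j(s))$ and $\pi_s(a)v_j(s)=g_j(s)v_j(s)$. By continuity, the latter identity holds for all $s$. So the curves $(E_j,g_j)$ lie in $X_\tau$, and their values at $0$ make up $X(\ell)$. By Lemma~\ref{lem:cont}, the union of these curves, as $\ell$ runs through $S$, is dense in $X_\tau$. Each $E_j$ is analytic and non-constant, so preimages of negligible sets under $E_j$ are negligible.

{\bf2.} Take $\lambda>e(\tau)$. By upper semicontinuity there is $\ell\in S$ with $E(\ell)<\lambda$. Some branch $E_j$ through $\ell$ is therefore less than $\lambda$ at $0$, and it tends to $\infty$. Being analytic, it is strictly increasing near some point where it equals $\lambda$. Then $g_j\circ E_j^{-1}$ is a continuous function near $\lambda$ which equals $\mu$ almost everywhere. These local functions agree on overlaps. They define a continuous function $\widetilde\mu$ on $(e(\tau),\infty)$, whose graph lies in $X_\tau$.

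For any of the curves $(E_j,g_j)$, the set of $s$ such that $E_j(s)>e(\tau)$ and $g_j(s)\ne\widetilde\mu(E_j(s))$ is open and negligible, hence empty. Since no branch is constant, $X_\tau$ is the closure of the graph of $\widetilde\mu$. Let $K$ be the set of cluster values of $\widetilde\mu(\lambda)$ as $\lambda\downarrow e(\tau)$. It is a non-empty compact interval, and it remains to prove that it is a point.

{\bf3.} Choose ideals $\zf=\hf_0\subset\hf_1\subset\dots\subset\hf_q=\gf$, each of codimension one in the next, with $[\gf,\hf_i]\subseteq\hf_{i-1}$. For a $G$-orbit $\Omega\subseteq\hf_i^*$, let $Y(\Omega)$ be its preimage in $\gf^*$. Orbits of unipotent actions are closed, so $Y(\Omega)$ is closed and invariant. We construct orbits $\Omega_i\subseteq\hf_i^*$ such that
\begin{equation}\label{eq:desc}
Y(\Omega_i)\subseteq\gf_\tau^*\qquad\text{and}\qquad\{e(\tau)\}\times K\subseteq X(Y(\Omega_i)).
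\end{equation}
We start with $\Omega_0=\{\tau\}$. Suppose that $\Omega_{i-1}$ has been found. Let $\xi\in\hf_i^*$ be non-zero and vanish on $\hf_{i-1}$; it is fixed by $G$. The stabilizer of a point of $\Omega_{i-1}$ is connected, and it acts by translations on the line of $\hf_i^*$ above that point. So it acts either transitively or trivially.

In the first case the preimage of $\Omega_{i-1}$ in $\hf_i^*$ is one orbit, which we take as $\Omega_i$. In the second case it is the disjoint union of orbits $\Omega'+t\xi$, $t\in\R$, where $\Omega'$ projects homeomorphically onto $\Omega_{i-1}$. The sets $Y_t=Y(\Omega'+t\xi)$ are translates of $Y_0$, so they depend continuously on $t$. They tend to $\emptyset$ as $|t|\to\infty$, because $\Omega_{i-1}$ is closed. By Lemma~\ref{lem:cont}, the function $t\mapsto E(Y_t)$ is continuous and proper. Its minimum is $e(\tau)$, by~\eqref{eq:desc} for $i-1$.

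Let $t_*$ be the \emph{largest} minimum point. For $\lambda>e(\tau)$, let $t(\lambda)$ be the least $t>t_*$ with $E(Y_t)=\lambda$. Then $(\lambda,\widetilde\mu(\lambda))\in X(Y_{t(\lambda)})$, and $t(\lambda)\to t_*$ as $\lambda\downarrow e(\tau)$. Lemma~\ref{lem:cont} now gives~\eqref{eq:desc} for $\Omega_i=\Omega'+t_*\xi$.

The set $Y(\Omega_q)$ is a single coadjoint orbit, and in the corresponding representation the eigenspaces of $\Lc$ have finite dimension. So $K$ is finite. Being an interval, it is a point.
\end{proof}

\begin{lem}\label{lem:limit}
A limit of good points is good.
\end{lem}

\begin{proof}
Let $\tau_n\to\tau$, with $\tau_n$ good. By Lemma~\ref{lem:fixed}, $X_{\tau_n}$ is the graph of a continuous function $\mu_n$, which we extend by a constant to the left. Choose normalized pairs $(D_n,p_n)$ transverse at $\tau_n$, with $\|D_n\|,\deg p_n\le N$. Passing to a subsequence, we may assume that they converge to a pair $(D,p)$ transverse at $\tau$.

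Fix $\lambda_1>e(\tau)$. Choose $\ell\in\gf_\tau^*$ with $p(\ell)\ne0$ and $E(\ell)<\lambda_1$, and then $\ell^n\in\gf^*_{\tau_n}$ with $\ell^n\to\ell$. For large $n$ we have $E(\ell^n)<\lambda_1$, and $|p_n(\ell^n)|$ is bounded away from $0$. By Lemma~\ref{lem:fam}, the functions $b_n(s)=\|\pi^n_s(e^{-\Lc})\|$ are uniformly Lipschitz, and they tend to $0$ as $s\to+\infty$, uniformly in $n$. A subsequence therefore converges locally uniformly to a Lipschitz function $b$, with $b(0)\ge e^{-\lambda_1}$ and $b(+\infty)=0$.

A Lipschitz function maps the set where its derivative vanishes or does not exist onto a negligible set. Hence almost every $\lambda_0>\lambda_1$ equals $-\log b(s_0)$ for some $s_0$ with $b'(s_0)\ne0$. By Lemma~\ref{lem:cont}, every point of $X_\tau$ is a limit of points of the graphs of the $\mu_n$. So~{\bf1} of Proposition~\ref{prop:unif} shows that $X_\tau$ has at most one point above such a $\lambda_0$.

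Letting $\lambda_1\downarrow e(\tau)$, we find a negligible set $W\subseteq\R$ and a function $\mu$ whose graph contains $X_\tau\setminus(W\times\R)$. For every $\ell\in\gf^*_\tau$ with $p(\ell)\ne0$, the branches through $\ell$ are countably many, analytic and non-constant. So they all avoid $W$ for almost every $s$, and $\tau$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:RL}]
The Plancherel decomposition of $L^2(G)$ commutes with the Borel functional calculus. By (F1) and (F3), it follows that
\[
\pi_\ell(a)=m(\dd\pi_\ell(\Lc),\ell|_\zf)
\]
for almost every $\ell\in\gf^*$. For almost every $\tau$, this identity holds almost everywhere on $\gf^*_\tau$. The maps $\ell\mapsto\ell_s$ are affine bijections of $\gf^*_\tau$, so Fubini's theorem shows that such a $\tau$ is good, with $\mu=m(\cdot,\tau)$. By Lemma~\ref{lem:limit}, every $\tau$ is good. By Lemma~\ref{lem:fixed}, $X_\tau$ is the graph of a function $\widetilde m(\cdot,\tau)$ on $[e(\tau),\infty)$.

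By Lemma~\ref{lem:cont}, $e$ is continuous and the graph of $\widetilde m$ is closed. As $\widetilde m$ is bounded, it is continuous. Its domain is $\Sigma$, by (F3). We have $e^{-t\Lc}a\to a$ in norm as $t\to0^+$, and $e$ is proper by~{\bf3} of Lemma~\ref{lem:cont}. So $\widetilde m$ vanishes at infinity. Finally, $a$ and $\widetilde m(\Lc_A)$ have the same image in every irreducible representation. Hence they are equal, and $m=\widetilde m$ $\beta$-almost everywhere.
\end{proof}

\subsection{Groups with Square-Integrable Representations}

Recall from~\cite{MW} that $G$ has square-integrable representations modulo $Z$ exactly when $\gf^*_\tau$ is a single orbit for some $\tau$. The same is then true for all $\tau$ in a non-empty Zariski-open set $U$.

\begin{teo}\label{teo:neg}
Assume that $G$ is non-abelian, that it has square-integrable representations modulo $Z$, and that $\dim\zf\ge2$. Then there are a positive Rockland operator $\Lc$ and a multiplier of $(\Lc,-i\mathbf T)$ which has a Schwartz kernel but no continuous representative. Thus both $(RL)$ and $(S)$ fail.
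\end{teo}

\begin{proof}
Let $\Lc_0$ be a positive Rockland operator whose degree $d$ is a multiple of twice the degree $d_j$ of each $T_j$. Let $Q$ be the real span of the monomials $\tau_j^{d/d_j}$, and let $q_0$ be their sum. For $q\in Q$,
\[
\Lc=(\Lc_0-q(-i\mathbf T))^2+q_0(-i\mathbf T)^2
\]
is a positive Rockland operator. Moreover, $(\Lc,-i\mathbf T)=\Psi(\Lc_0,-i\mathbf T)$, where
\[
\Psi(x,\tau)=\big((x-q(\tau))^2+q_0(\tau)^2,\tau\big).
\]
For $\tau\in U$, let $\sigma_\tau$ be the spectrum of $\Lc_0$ in the representation with central character $\tau$. It is infinite and discrete. Two distinct points of $\sigma_\tau$ are identified by $\Psi$ exactly when their sum is $2q(\tau)$. For fixed $\tau$, this can occur only for $q$ in countably many hyperplanes. By Fubini's theorem, for almost every $q$ the map $\Psi(\cdot,\tau)$ is injective on $\sigma_\tau$ for almost every $\tau$. For such $q$, the map $\Psi$ is injective on a Borel set which carries the spectral measure of $(\Lc_0,-i\mathbf T)$. So $e^{-\Lc_0}=m(\Lc,-i\mathbf T)$ for some bounded Borel $m$, and $\Kc(m)\in\Sc(G)$.

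Fix $\tau_0\in U$ and a number $c$ between the two lowest points of $\sigma_{\tau_0}$. By Lemma~\ref{lem:cont}, the functions $x_1(\tau)=\min\sigma_\tau$ and $x_2(\tau)=\min(\sigma_\tau\cap[c,\infty))$ are continuous and distinct on a ball about $\tau_0$. Since $\dim\zf\ge2$, this ball contains points $\tau',\tau''$ such that $q\mapsto(q(\tau'),q(\tau''))$ maps $Q$ onto $\R^2$. So $x_1+x_2-2q$ has opposite signs at $\tau'$ and $\tau''$ for all $q$ in a non-empty open set. Choose $q$ in this set so that $m$ exists. Then $\Psi(x_1(\tau),\tau)=\Psi(x_2(\tau),\tau)$ for some $\tau$ in the ball. A continuous representative of $m$ would satisfy $m(\Psi(x,\tau))=e^{-x}$ on the whole spectrum of $(\Lc_0,-i\mathbf T)$, which is impossible.
\end{proof}

\begin{oss}\label{oss:ex}
The absence of square-integrable representations modulo $Z$ does not suffice for $(RL)$. Consider the $2$-step group whose first layer is the sum of two copies of the quaternions, whose second layer has basis $T_1,T_2,T_3$, and in which the form $\omega([\cdot,\cdot])$ is given by left multiplication by $(\omega_1\mathbf i+\omega_3\mathbf j,\ \omega_2\mathbf i+\omega_3\mathbf j)$. At $\omega$, the standard sub-Laplacian has eigenvalues
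\[
2n_1b_1+2n_2b_2,\qquad n_1,n_2\ge1,\qquad b_j=(\omega_j^2+\omega_3^2)^{1/2}.
\]
Let $F(\lambda,\omega)$ be smooth, symmetric in $\omega_1,\omega_2$, equal to $1$ at $(4,(1,1,0))$, and supported very near that point. Then $F(\Lc,-iT_1,-iT_2,-iT_3)$ has a Schwartz kernel.

On the support of $F$ only the lowest eigenvalue occurs, and it is at most $2(\omega_1+\omega_2)+C\omega_3^2$. All the higher eigenvalues, at any $\omega$, are at least $2(\omega_1+\omega_2)+2|\omega_3|$. For fixed $\omega_1+\omega_2$ and $\omega_3\ne0$, the lowest eigenvalue is strictly increasing in $|\omega_1-\omega_2|$. So, on the part of the spectrum where $\omega_3\ne0$, $F$ is a function of $(\lambda,\omega_1+\omega_2,\omega_3)$. This function has no continuous representative, since $F$ is not constant on the points $(4,(t,2-t,0))$, $0<t<2$, of the spectrum. Hence $(\Lc,-i(T_1+T_2),-iT_3)$ fails $(RL)$, although $\zf$ is smaller than the centre.
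\end{oss}

\section{Property $(S)$}\label{sec:5}

In this section $G$ has transverse dilations and $\zf=\R T$, where $T$ has degree $k$. We put $\gamma=d/k$ and $e_\pm=e(\pm1)>0$. By Theorem~\ref{teo:RL} and homogeneity, $\Sigma$ is given by $\lambda\ge e_\pm|\tau|^\gamma$ for $\pm\tau\ge0$.

Let $\Mc$ be the space of continuous functions $m$ on $\Sigma$ such that $\Kc(m)\in\Sc(G)$. By Theorem~\ref{teo:RL}, it contains a representative of every multiplier with Schwartz kernel. Since $\sup|m|\le\|\Kc(m)\|_1$, it is a Fr\'echet space for the topology induced by $\Sc(G)$.

We assume that the image of $\Lc$ on $G/Z$ satisfies $(S)$. This is automatic for sub-Laplacians, by~\cite[Corollary 1.3 and Theorem 1.4]{MRT}. Even so, $\Lc_A$ need not satisfy $(S)$: in~\cite[Proposition 8.6]{Calzi2} a root singularity appears along the boundary of $\Sigma$. The next result shows that all obstructions lie on certain curves, and that none arises at $\tau=0$, where the representations degenerate.

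\begin{teo}\label{teo:S}
There are compact sets $\Theta_\pm\subseteq[e_\pm,\infty)$, which contain $e_\pm$ and have no accumulation point other than $e_\pm$, such that the following hold:
\begin{enumerate}
\item if $V_\pm$ are neighbourhoods of $\Theta_\pm$, then every $m\in\Mc$ agrees with an element of $\Sc(\R^2)$ on the complement in $\Sigma$ of the sets $\{(x|\tau|^\gamma,\tau)\colon x\in V_\pm,\ \pm\tau>0\}$;
\item $\Lc_A$ satisfies $(S)$ if and only if the functions $m(\cdot,\pm1)$ are smooth on $[e_\pm,\infty)$ for every $m\in\Mc$.
\end{enumerate}
\end{teo}

\begin{proof}
Write $m_r(\lambda,\tau)=m(r^d\lambda,r^k\tau)$. The kernel of $m_r$ is a normalized dilate of that of $m$. So $r\mapsto m_r$ is a smooth curve in $\Mc$. Each seminorm of each of its derivatives is $O((r+r^{-1})^{n})$, with $n$ independent of $m$.

{\bf1.} Fix a sign and a pair $(D,p)$ transverse at $\pm1$. Here $D$ is a derivation of $\gf$. The Zariski closure of $e^{\R D}$ is a commutative algebraic group of automorphisms which fix $T$ and commute with the dilations. It acts on $\R p$ by an unbounded character, which must be non-trivial on some split one-parameter torus. Replacing $D$ by a suitable generator of that torus, we may assume that $D$ is diagonalizable with rational eigenvalues.

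Take $\ell\in\gf^*_{\pm1}$ with $p(\ell)\ne0$. We claim that
\begin{equation}\label{eq:growth}
E(\ell_s)\sim Ce^{\alpha s}\qquad\text{as }s\to+\infty,
\end{equation}
for some $C,\alpha>0$. Let $|\cdot|$ be a semialgebraic homogeneous norm on $\gf^*$, and let $R(s)$ be its minimum on $\Oc_{\ell_s}$. This is a semialgebraic function of $e^s$, and it tends to $\infty$ because $|p(\ell_s)|$ does. Hence $R(s)\sim C'e^{cs}$ with $c>0$.

Put $Y_s=R(s)^{-1}\cdot\Oc_{\ell_s}$. The distance from any fixed point to $Y_s$ is a bounded semialgebraic function of $e^s$, so it converges. Thus $Y_s$ converges to a closed invariant set $Y$, on which the minimum of $|\cdot|$ is $1$. By Lemma~\ref{lem:cont},
\[
R(s)^{-d}E(\ell_s)=E(Y_s)\longrightarrow E(Y).
\]
The limit is finite, and it is positive because it is attained and $0\notin Y$. This proves~\eqref{eq:growth}.

{\bf2.} For large $x$, choose $s(x)\ge0$ with $E(\ell_{s(x)})=x$, and put $\ell^x=x^{-1/d}\cdot\ell_{s(x)}$. Its central character is $\pm x^{-1/\gamma}$. By~\eqref{eq:growth}, $E(\ell^x_u)\to e^{\alpha u}$ locally uniformly in $u$. So Proposition~\ref{prop:unif} applies, with $s_0=0$ and $\lambda_0=1$. It gives $x_0$ such that, for $x\ge x_0$ and $m\in\Mc$, the function $m(\cdot,\pm x^{-1/\gamma})$ is smooth near $1$, with derivatives bounded by seminorms of $m$ independently of $x$.

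Apply this to $m_r$ with $r=x^{1/d}$, noting that $m_r(\lambda,\pm x^{-1/\gamma})=m(x\lambda,\pm1)$. We find that $m(\cdot,\pm1)$ is smooth on $[x_0,\infty)$, and that
\begin{equation}\label{eq:high}
|\partial_x^jm(x,\pm1)|\le x^{n_j}\|m\|_j\qquad(x\ge x_0),
\end{equation}
where the $\|\cdot\|_j$ are continuous seminorms on $\Mc$.

{\bf3.} Take any $x>e_\pm$. As in the proof of Lemma~\ref{lem:fixed}, some branch $E_j$ over $\pm1$ is strictly increasing through $x$. The function
\[
m(E_j(s),\pm1)=\langle\pi_s(R_{\Kc(m)})v_j(s),v_j(s)\rangle
\]
is smooth in $s$, and the zeros of $E_j'$ are isolated. So $m(\cdot,\pm1)$ is smooth on a punctured neighbourhood of $x$ which does not depend on $m$. Let $\Theta_\pm$ consist of $e_\pm$ and of those $x>e_\pm$ near which some $m(\cdot,\pm1)$, $m\in\Mc$, is not smooth. Together with~{\bf2}, this shows that $\Theta_\pm$ has the stated form.

{\bf4.} Call $m\in\Mc$ \emph{flat} if $\tau^{-n}m\in\Mc$ for every $n$. We show that every $m\in\Mc$ is the sum of a Schwartz function and a flat element. The argument goes back to~\cite{Geller,ADR1}; cf.~\cite[Lemma 6.1]{Calzi2}.

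By (F3), the push-forward of $\Kc(m)$ to $G/Z$ has multiplier $m(\cdot,0)$. By our assumption on $G/Z$, there is $m^{(0)}\in\Sc(\R^2)$ which agrees with $m$ on $\Sigma\cap\{\tau=0\}$. The integrals of $\Kc(m-m^{(0)})$ over the cosets of $Z$ then vanish, so this kernel equals $-iTf$ with $f\in\Sc(G)$. Since $T$ is injective on $L^2(G)$, the function $f$ is the kernel of $(m-m^{(0)})/\tau$. By Theorem~\ref{teo:RL}, this multiplier belongs to $\Mc$.

Iterating, we obtain $m^{(i)}\in\Sc(\R^2)$ such that $m-\sum_{i<n}\tau^im^{(i)}\in\tau^n\Mc$ for every $n$. Borel's lemma gives $\widehat m\in\Sc(\R^2)$ such that $\widehat m-\sum_{i<n}\tau^im^{(i)}\in\tau^n\Sc(\R^2)$ for every $n$. Then $m-\widehat m$ is flat.

{\bf5.} The necessity in the second assertion is clear. We prove the other two claims together, using linear operators $\Lambda_\pm$ which turn functions on $[e_\pm,\infty)$ into functions on $\R$ supported in $[0,\infty)$.

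For the first assertion, we may assume that $V_\pm$ is bounded. Let $\Lambda_\pm$ be multiplication by a smooth function which vanishes near $(-\infty,e_\pm]\cup\Theta_\pm$ and equals $1$ on $[e_\pm,\infty)\setminus V_\pm$. For the second assertion, let $\Lambda_\pm$ be Seeley's extension operator~\cite{Seeley}, with a cut-off on the left. In both cases $\Lambda_\pm$ leaves functions unchanged on $[x_0,\infty)$, after increasing $x_0$. By~\eqref{eq:high} and the closed graph theorem, estimates of the form~\eqref{eq:high}, with $1+|x|$ in place of $x$, hold on all of $\R$ for $\Lambda_\pm(m(\cdot,\pm1))$. Therefore
\[
\Phi_\pm(x,r)=\Lambda_\pm\big(m_r(\cdot,\pm1)\big)(x)
\]
is smooth on $\R\times(0,\infty)$. Each of its derivatives is $O((|x|+r+r^{-1})^n)$, with $n$ \emph{independent of} $m$.

By~{\bf4}, we may assume that $m$ is flat. Then $\lambda^i\tau^jm\in\Mc$ for all integers $i\ge0$ and $j$. Replacing $m$ by $\tau^jm$ multiplies $\Phi_\pm$ by $(\pm r^k)^j$. Replacing $m$ by $\lambda^im$ multiplies $\Phi_\pm$ by $(xr^d)^i$ where $x\ge x_0$. It follows that every derivative of $\Phi_\pm$ decays faster than any power of $|x|+r+r^{-1}$. So the function which equals $\Phi_\pm(\lambda|\tau|^{-\gamma},|\tau|^{1/k})$ for $\pm\tau>0$, and $0$ for $\tau=0$, belongs to $\Sc(\R^2)$. It agrees with $m$ on the required set.
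\end{proof}

\section{Examples: $2$-Step Groups}\label{sec:6}

Let $G$ be a non-abelian $2$-step stratified group, with $\gf=\gf_1\oplus\gf_2$, and take $\zf=\gf_2$. In the terminology of~\cite{Calzi2}, $G$ is an $MW^+$ group if the form $B_\tau=\tau([\cdot,\cdot])$ on $\gf_1$ is non-degenerate for some $\tau$. Here our positive and negative results meet.

\begin{cor}\label{cor:two}
Assume that $G$ is not the three-dimensional Heisenberg group $\mathbb H^1$. Then $(\Lc,-i\mathbf T)$ satisfies $(RL)$ for every positive Rockland operator $\Lc$ if and only if $G$ is not an $MW^+$ group.
\end{cor}

\begin{proof}
Suppose that $G$ is not an $MW^+$ group, and fix a scalar product on $\gf_1$. Given $\tau$, choose a unit vector $X$ in the radical of $B_\tau$. Let $D$ be the orthogonal projection onto $\R X$ on $\gf_1$, and $0$ on $\gf_2$. With $p(\ell)=\ell(X)$, the pair $(D,p)$ is transverse at $\tau$, so Theorem~\ref{teo:RL} applies.

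Suppose that $G$ is an $MW^+$ group. If $\dim\gf_2\ge2$, apply Theorem~\ref{teo:neg}. Otherwise $G=\mathbb H^n$ with $n\ge2$. By~\cite[Theorem 7.4]{Calzi2}, $(RL)$ then fails for a sub-Laplacian with two rationally independent frequencies.
\end{proof}

\section{Examples: Groups of Higher Step}\label{sec:7}

\begin{prop}\label{prop:ex}
In each of the following cases $G$ has transverse dilations, so that $(\Lc,-i\mathbf T)$ satisfies $(RL)$ for every positive Rockland operator $\Lc$:
\begin{enumerate}
\item $G$ is the model filiform group of step $n\ge3$, and $\zf$ is the centre;
\item $\gf$ is the nilradical of a Borel subalgebra of a split real simple Lie algebra other than $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, graded by height, and $\zf$ is the centre;
\item $G$ is the Cartan group, that is, the free $3$-step group on two generators, and $\zf$ is the centre;
\item $G=G'\times G''$, where $G'$ and $G''$ are arbitrary graded groups, $G''$ is non-trivial, and $\zf\subseteq\gf'$.
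\end{enumerate}
\end{prop}

\begin{proof}
In cases~{\bf1},~{\bf2} and~{\bf4} we apply Proposition~\ref{prop:crit}. In case~{\bf1}, the non-zero brackets are $[X,Y_j]=Y_{j+1}$ for $1\le j<n$. The derivation $DX=X$, $DY_j=(j-n)Y_j$ has trace $1-\binom n2\ne0$. In case~{\bf2}, the centre is the highest root space, and some simple root $\alpha$ is orthogonal to the highest root. The derivation $\mathrm{ad}\,\alpha^\vee$ has trace $2$ on $\gf$. In case~{\bf4}, let $D$ be $0$ on $\gf'$ and the generator of the dilations on $\gf''$.

In case~{\bf3}, write $[X_1,X_2]=X_3$, $[X_1,X_3]=T_1$ and $[X_2,X_3]=T_2$. Rotations of the first layer act on the centre by rotations, so we may assume that $\tau(T_2)=0$. Take $D=\mathrm{diag}(-\frac12,1,\frac12,0,0)$ in the basis $X_1,X_2,X_3,T_1,T_2$, and
\[
p(\ell)=\ell(X_3)^2-2\tau(T_1)\ell(X_2).
\]
This pair is transverse at $\tau$.
\end{proof}

Case~{\bf4} extends the first part of~\cite[Theorem 8.5]{Calzi2}, where $G'$ is a product of Heisenberg groups and $\Lc$ is a sum of operators on the factors. We end with two cases in which property $(S)$ holds in full. The Engel group is the model filiform group of step $3$, with brackets $[X_1,X_2]=X_3$ and $[X_1,X_3]=T$.

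\begin{cor}\label{cor:engel}
On the Engel group, the family $(-X_1^2-X_2^2,-iT)$ satisfies properties $(RL)$ and $(S)$.
\end{cor}

\begin{proof}
Property $(RL)$ is part of Proposition~\ref{prop:ex}. The irreducible representations with $\tau=\pm1$ act on $L^2(\R)$ by
\[
\dd\pi^t(X_1)=\partial_x,\qquad\dd\pi^t(X_2)=\pm i(x^2/2-t)\qquad(t\in\R).
\]
They are the products of $\pi^0$ with a one-parameter group of characters, so $\pi^t(R_f)$ is smooth in $t$ for $f\in\Sc(G)$. The lowest eigenvalue $\lambda_1(t)$ of $-\partial_x^2+(x^2/2-t)^2$ is simple and analytic, and tends to $\infty$ as $|t|\to\infty$. By~\cite[Theorem 1.2]{HL}, it has exactly one critical point, which is a non-degenerate minimum. Hence $\lambda_1(t)=e_\pm+y^2$, where $t\mapsto y$ is a diffeomorphism of $\R$.

For $m\in\Mc$, the number $m(e_\pm+y^2,\pm1)$ is the expectation of $\pi^t(R_{\Kc(m)})$ in the ground state. So it is a smooth even function of $y$. By Whitney's theorem on even functions~\cite{Whitney}, $m(\cdot,\pm1)$ is smooth on $[e_\pm,\infty)$. Theorem~\ref{teo:S} now gives $(S)$.
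\end{proof}

\begin{cor}\label{cor:prod}
Let $\Lc'$ and $\Lc''$ be sub-Laplacians on non-trivial stratified groups $G'$ and $G''$ of any steps. Let $T$ be a non-zero homogeneous central element of $\gf'$. Then $(\Lc'+\Lc'',-iT)$ satisfies properties $(RL)$ and $(S)$ on $G'\times G''$.
\end{cor}

\begin{proof}
Property $(RL)$ is again part of Proposition~\ref{prop:ex}. By Lemma~\ref{lem:cont}, there are an irreducible representation $\pi$ of $G'$ with central character $\pm1$ and a unit vector $v$ such that $\dd\pi(\Lc')v=e_\pm v$. Choose a one-parameter group of characters $\chi_y$ of $G''$ with $\dd\chi_y(\Lc'')=y^2$. For $m\in\Mc$,
\[
m(e_\pm+y^2,\pm1)=\langle(\pi\otimes\chi_y)(R_{\Kc(m)})v,v\rangle
\]
is a smooth even function of $y$. We conclude as in Corollary~\ref{cor:engel}.
\end{proof}

\end{document}
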